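\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\def\blr#1{\big\langle{#1}\big\rangle}
\def\Blr#1{\Big\langle{#1}\Big\rangle}
\def\ov#1{\overline{#1}}
\def\ti#1{\tilde{#1}}
\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\fA{\mathfrak A}
\def\fP{\mathfrak P}
\def\fR{\mathfrak R}
\def\bL{\mathbb L}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\be{\beta}
\def\ka{\kappa}
\def\om{\omega}
\def\si{\sigma}
\def\vt{\vartheta}
\def\De{\Delta}
\def\Ga{\Gamma}
\def\eset{\emptyset}
\def\lra{\longrightarrow}
\def\one{\mathbf 1}
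\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Intersections of Universal $\psi$-Classes in Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zinger's recursions compute the top intersections of one universal $\psi$-class
with ordinary $\psi$-classes on blowups of moduli spaces of genus-one curves.
We attach a universal $\psi$-class to every set of marked points on a compactified
stratum of abelian differentials of any genus and give a closed formula for every
top intersection of these classes.
Poles of order at least two and residue conditions are allowed.
In genus one, the formula solves Zinger's recursions.
We also extend the recursions themselves, and his formula for the top
self-intersection, to all genera.
\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}
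\label{intro_sec}

The desingularization in~\cite{VZ} of the main component of the space of genus-one
stable maps involves certain blowups $\wt\cM_{1,(I,J)}$ of the moduli spaces
$\ov\cM_{1,I\sqcup J}$ of stable curves.
On such a blowup, suitable twists of the cotangent lines at the points of~$I$
become a single line bundle. Its first Chern class $\ti\psi$ is the universal $\psi$-class.
The top intersections of $\ti\psi$ with the classes $\psi_j$, $j\in J$,
enter localization computations and are the coefficients in the comparison of
the standard and reduced genus-one Gromov-Witten invariants~\cite{Z2}.
Zinger \cite[Theorem~1.1]{Z1} determines these numbers by recursions.

Behind the class $\ti\psi$ is the fact that a differential on a torus identifies
the tangent lines at any two points.
A differential on a curve of any genus similarly identifies powers of tangent lines.
This leads to a class $\ti\psi_I$ for each set $I$ of marked points
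on a compactified stratum of differentials.
Theorem~\ref{main_thm} below evaluates all monomials in all of these classes.

Let $N$ be a set of $n$ positive integers and let $a=(a_i)_{i\in N}$
be a tuple of nonzero integers with
$$\sum_{i\in N}a_i=2g-2+n>0$$
for some integer $g\ge0$.
We call $i$ a {\it zero} if $a_i>0$, an {\it ordinary point} if $a_i=1$,
and a {\it pole} if $a_i<0$.
Let $\fR$ be a possibly empty collection of disjoint nonempty sets of poles.
A pole is {\it free} if it lies in no member of~$\fR$.
Denote by $\cH(a;\fR)\subset\cM_{g,N}$ the space of pointed curves carrying
a differential~$\om$ with divisor $\sum(a_i\!-\!1)p_i$ whose residues add up to zero
over each member of~$\fR$.
Let $\wt\cH(a;\fR)$ be its smooth compactification by projectivized multi-scale
differentials \cite{BCGGM,CMZ1}. We omit $\fR$ if it is empty.

Let $L_i$ be the tangent line at the $i$th point and $\psi_i=c_1(L_i^*)$.
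The leading coefficient of $\om$ at this point is a nonzero element
$\om_i$ of $(L_i^*)^{\otimes a_i}$.
For a nonempty subset $I\subset N$, the line spanned by $(\om_i^{-1})_{i\in I}$
does not depend on the scale of~$\om$.
By Lemma~\ref{psi_lmm}, these lines extend to a subbundle
$$\bL_I\subset\bigoplus_{i\in I}L_i^{\otimes a_i}\lra\wt\cH(a;\fR).$$
We define the {\it universal $\psi$-classes} by
$$\ti\psi_I=c_1(\bL_I^*)\quad\hbox{if}~I\neq\eset,\qquad
\ti\psi_{\eset}=\xi\equiv c_1\big(\cO(-1)\big),$$
where $\cO(-1)$ is the line spanned by $\om$.
Thus $\ti\psi_{\{i\}}=a_i\psi_i$, while the classes with $|I|\ge2$
are in general not pulled back from $\ov\cM_{g,N}$.
If $g=1$, $a=(1,\ldots,1)$, and $N=I\sqcup J$, then
\begin{equation}\label{compare_e}
\Blr{\ti\psi_I^{\ti c}\prod_{j\in J}\psi_j^{c_j},\wt\cH(a)}
=\Blr{\ti\psi^{\ti c}\prod_{j\in J}\psi_j^{c_j},\wt\cM_{1,(I,J)}}
\end{equation}
are the numbers of \cite{Z1}; see Subsection~\ref{psi_subs}.

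Our formula uses variables $z_0$ and $y_i,z_i$ with $i\in N$.
The symbol $\Res$ denotes the coefficient of the product of the inverses of
the indicated variables. Put
$$h_i=\frac{a_i}{z_i},\qquad b_p=\big(1-2^{1-2p}\big)\frac{B_{2p}}{2p},$$
where $B_{2p}$ are the Bernoulli numbers, and
\begin{gather}
\label{w_e}
w_i=\frac{z_i}{a_i^2}\exp\bigg(z_i\int_{y_i-h_i/2}^{y_i+h_i/2}
\Big(\log s+\sum_{p\ge1}\frac{b_p}{(z_0s)^{2p}}\Big)ds\bigg),\\
\label{q_e}
q_{ij}=\frac{h_ih_j}{(y_i-y_j)^2-(h_i+h_j)^2/4}.
\end{gather}
The exponential in \eqref{w_e} is understood as $y_i^{a_i}$ times a formal power series
in $y_i^{-1}$ with coefficients in $\Q[z_0^{-1},z_i^{-1}]$.

Let $\si=(\si(1),\ldots,\si(n))$ be an ordering of $N$ and set $\si(0)=0$.
For $I\subset N$, let $\si[I]$ be the last element of $I\sqcup\{0\}$
in the list $\si(0),\ldots,\si(n)$.
Given a simple graph $G$ with vertex set~$N$, take the subgraph induced on
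$\si(1),\ldots,\si(k)$, add a vertex for each member of~$\fR$, and join it to
those of its poles that lie in the subgraph.
Let $m_k=m_k(G,\si)$ be the number of components of the resulting graph
that contain no free pole.
If there are no poles, $m_k$ is just the number of components of the subgraph. Define
\begin{equation}\label{W_e}
W_{\si}=\Res_y\bigg\{\prod_{i\in N}w_i\,\sum_G\,\prod_{\{i,j\}\in G}\!\!q_{ij}\,
\prod_{k=1}^n\big(\!-\!z_{\si(k)}\big)^{m_{k-1}-m_k}\bigg\}.
\end{equation}
Here $G$ runs over the connected simple graphs on $N$, the middle product is
over the edges of~$G$, and $q_{\si(k)\si(l)}$ with $k<l$ is expanded in powers
of $y_{\si(l)}^{-1}$.
Each $W_{\si}$ is a Laurent polynomial in the $z$-variables.

\begin{thm}
\label{main_thm}
For all $g$, $a$, and $\fR$ as above and all nonnegative integers $(c_I)_{I\subset N}$,
\begin{equation}\label{main_e}
\Blr{\prod_{I\subset N}\ti\psi_I^{c_I},\wt\cH(a;\fR)}
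=-\Res_z\sum_{\si}
\frac{\prod_{I\subset N}z_{\si[I]}^{c_I}}{\prod_{k=1}^n(z_{\si(k)}-z_{\si(k-1)})}\,W_{\si}.
\end{equation}
The sum is over the orderings of $N$, the residue is in all $n\!+\!1$ variables, and
the denominators are expanded in the region where $|z_i|>|z_j|$ for $i<j$.
\end{thm}

The sums in \eqref{W_e} and \eqref{main_e} are indexed by sets that do not depend
on the genus. In genus one, $W_{\si}$ is a product, and we obtain the following.

\begin{crl}
\label{g1_crl}
If $g=1$ and $a=(1,\ldots,1)$, the number \eqref{main_e} equals
$$\frac1{24}\Res_z\sum_{\si}\bigg(\prod_{I\subset N}z_{\si[I]}^{c_I}\bigg)
\frac{z_0+z_{\si(1)}}{z_0^2\,z_{\si(1)}^2}
\prod_{k=1}^{n-1}\frac{z_{\si(1)}^{-1}+\ldots+z_{\si(k)}^{-1}}{z_{\si(k+1)}-z_{\si(k)}}.$$
\end{crl}

By \eqref{compare_e}, this includes a closed formula for all numbers in \cite{Z1}.
The recursions of \cite{Z1} also persist in every genus.
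If $a$ has no poles and $N=I\sqcup J$, denote the left-hand side of \eqref{compare_e} by
$\blr{\ti c;(c_j)_{j\in J}}_{(I,J)}$, with the value zero if an exponent is negative.

\begin{thm}
\label{rec_thm}
Suppose $a$ has no poles, $N=I\sqcup J$, and $n\ge2$.
If $j^*\in J$ is an ordinary point, $J'=J-\{j^*\}$, and $c_{j^*}=0$, then
$$\blr{\ti c;(c_j)_{j\in J}}_{(I,J)}
=\Big(\sum_{i\in I}a_i\Big)\blr{\ti c\!-\!1;(c_j)_{j\in J'}}_{(I,J')}
+\sum_{j\in J'}\blr{\ti c;c_j\!-\!1,(c_{j'})_{j'\in J'-\{j\}}}_{(I,J')}.$$
If instead $c_{j^*}=1$, then
$$\blr{\ti c;(c_j)_{j\in J}}_{(I,J)}=(2g-3+n)\blr{\ti c;(c_j)_{j\in J'}}_{(I,J')}.$$
If $i^*\in I$ and all elements of $J$ are ordinary points and $c_j>0$ for all $j\in J$, then
$$\blr{\ti c;(c_j)_{j\in J}}_{(I,J)}
=\blr{\ti c;(c_j)_{j\in J},0}_{(I-\{i^*\},J\sqcup\{i^*\})}.$$
\end{thm}

The next statement extends the value $\frac1{24}|I|^{|J|}(|I|\!-\!1)!$
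of \cite[Corollary~1.2]{Z1} to all genera.
For a nonzero integer $\ka$, let
$$e_{\ka}(y)=\exp\int_{y-\ka/2}^{y+\ka/2}\log s\,ds
=y^{\ka}\exp\Big(-\frac{\ka^3}{24y^2}-\frac{\ka^5}{320y^4}-\ldots\Big).$$

\begin{crl}
\label{top_crl}
If $a$ has no poles, $N=I\sqcup J$, $I\neq\eset$, and $J$ consists of ordinary points, then
$$\blr{\ti\psi_I^{2g-2+n},\wt\cH(a)}
=(-1)^{|I|}\big(2g-2+|I|\big)^{|J|}\Res_y\sum_{\gamma}\prod_{i\in I}
\frac{e_{a_i}(y_i)/a_i}{y_i-y_{\gamma(i)}+(a_i+a_{\gamma(i)})/2}.$$
The sum is over the permutations of $I$ with a single cycle, and each denominator
is expanded in inverse powers of the variable with the larger index.
\end{crl}

For example, if $a=(2,2)$, then
$$W_{(1,2)}=\frac1{180}\,z_1^{-1}\big(z_1^{-2}-z_0^{-2}\big)\big(4z_1^{-2}-z_0^{-2}\big).$$
The degrees of $\xi^2\psi_1\psi_2$, $\xi^3\psi_1$, and $\ti\psi_{\{1,2\}}^4$
are therefore $-1/720$, $-1/360$, and $1/45$.
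The first two agree with the machine computations in \cite[Section~1]{CMZ2}.
If $a=(4,2)$, the degrees of $\ti\psi_{\{1,2\}}^6$ and $\ti\psi_{\{2\}}^6$
are $512/2835$ and $92/2835$.
The last recursion of Theorem~\ref{rec_thm} can thus fail if $i^*$ is not ordinary.

In genus one, the first and last recursions of Theorem~\ref{rec_thm} are those of
\cite[Theorem~1.1]{Z1}. The middle one is also due to Zinger; see \cite[Subsection~2.2]{Z2}.
Smyth \cite{Sm} finds related recursions on his spaces of $m$-stable genus-one curves,
and \cite{RSW} interprets the blowups of \cite{VZ} through orderings of components.
In higher genus, any one of the numbers \eqref{main_e} can be evaluated by the algorithm
of \cite{CMZ1,CMZ2}, which runs through the boundary strata.
The closest closed formulas that we know of are those of Costantini-Sauvaget-Schmitt
\cite{CSS} for a power of a single class $\psi_i$ and of Sauvaget \cite{Sa}
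for the top power of $\xi$ when $n=1$.
We do not treat simple poles or $k$-differentials with $k>1$.

The proof of Theorem~\ref{main_thm} rests on the description of the boundary
in \cite{BCGGM,CMZ1}, on the formula of \cite{CSS} for the twisted double ramification
cycle, and on the relation between this cycle and the strata proved in \cite{HS,BHPSS}.
Comparing $\psi$-classes along two-level graphs is a standard device, and the sum over
orderings in \eqref{main_e} is modeled on \cite[Theorem~2]{BSSZ}.
The main difficulty is that the levels of a boundary divisor carry residue conditions,
even if $\fR=\eset$, and the formula of \cite{CSS} does not apply to them.
We show in Lemma~\ref{gauge_lmm} that, apart from explicit factors, the effect of
these conditions is a conjugation that does not depend on the $z$-variables.
It therefore cancels in the final answer.
Theorem~\ref{rec_thm} is proved separately, in Subsection~\ref{psi_subs},
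by adapting the arguments of \cite{Z1}.

\section{Preliminaries}
\label{prelim_sec}

\subsection{Strata and Level Graphs}
\label{strata_subs}

A {\it type} $T$ consists of a finite, possibly empty, set of vertices $v$,
a genus $g_v\ge0$ and a finite set $N_v$ of points for each vertex,
nonzero integer weights $a_i$ of the points such that
\begin{equation}\label{degree_e}
\sum_{i\in N_v}a_i=2g_v-2+|N_v|>0\qquad\forall\,v,
\end{equation}
and a collection $\fR$ of disjoint nonempty sets of poles, called {\it conditions}.
Zeros, poles, and free poles are defined as before.
By \eqref{degree_e}, every vertex carries a zero.

Form a graph on the vertices and the conditions, in which each non-free pole is an edge
from its vertex to its condition.
Call a component {\it closed} if none of its vertices carries a free pole.
Let $\chi(T)$ be the sum of all weights and put
$$\nu(T)=\#\{\hbox{closed components}\}-|\fR|,\qquad d(T)=\chi(T)+\nu(T).$$
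If $T$ has $k$ vertices and $l$ poles, then $\chi(T)\ge l-k$ by \eqref{degree_e},
while a count of edges and free poles gives $\nu(T)\ge k-l$. Hence
\begin{equation}\label{dpos_e}
d(T)\ge0.
\end{equation}

An {\it $r$-level graph} $\Ga$ of $T$ replaces each vertex $v$ by a connected
stable graph of genus $g_v$ with legs $N_v$.
Each new vertex is placed on one of the levels $1,\ldots,r$, numbered downward,
and each edge must join two different levels.
The upper and lower halves of an edge $e$ have weights $\ka_e\in\Z^+$ and $-\ka_e$,
and \eqref{degree_e} must hold at every new vertex.
Levels may be empty. There are finitely many such graphs up to isomorphism.
Isomorphisms are required to fix the legs, and we put
$$\mu_{\Ga}=\frac{\prod_e\ka_e}{|\Aut\Ga|}.$$

Let $\Ga_{\le k}$ be the graph formed by the conditions of $T$ and the vertices of
levels at most~$k$, joined by the edges of $\Ga$ and by the non-free poles of $T$.
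Its closed components are those without free poles of~$T$.
The $k$th level of $\Ga$ is a type $\Ga_k$, whose points are the legs and half-edges
on this level.
It has one condition for each closed component of $\Ga_{\le k-1}$ adjacent to level~$k$,
consisting of the poles of $\Ga_k$ attached to that component.
This is the global residue condition of \cite[Section~4]{CMZ1}.
The number $\nu(\Ga_k)$ is the change in the number of closed components from
$\Ga_{\le k-1}$ to $\Ga_{\le k}$. Therefore
\begin{equation}\label{add_e}
\chi(T)=\sum_k\chi(\Ga_k),\qquad \nu(T)=\sum_k\nu(\Ga_k),\qquad d(T)=\sum_k d(\Ga_k).
\end{equation}
For a two-level graph, we write $\Ga^{\top}=\Ga_1$ and $\Ga^{\bot}=\Ga_2$
and denote by $K_{\Ga}$ the set of points of $T$ on the lower level.
If the lower level is nonempty, $K_{\Ga}$ contains a zero.
Let $\A(T)$ be the set of two-level graphs with both levels nonempty.

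A nonempty type $T$ determines a space of differentials on a possibly disconnected curve,
subject to the conditions $\fR$ and taken up to one common scale.
Its multi-scale compactification $\wt\cH_T$ is a smooth proper Deligne-Mumford stack
\cite[Proposition~4.2]{CMZ1}.
It is empty or has pure dimension $d(T)-1$.
Indeed, if $h$ vertices have no poles, the dimension without conditions is $\chi(T)+h-1$.
The linear relations among the conditions and the residue theorems at the vertices
correspond to the closed components, so the conditions impose $h-\nu(T)$ independent
linear equations in period coordinates.
In particular, dropping one condition either raises $d$ by one or changes
neither $d$ nor~$\wt\cH_T$.

Each $\Ga\in\A(T)$ determines a boundary divisor $D_{\Ga}$, which may be empty.
Let $\ell_{\Ga}$ be the least common multiple of the numbers $\ka_e$,
equal to $1$ if there are no edges, and let $\De_{\Ga}=\ell_{\Ga}D_{\Ga}$.
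We use three properties of these divisors.
The first is part of the construction in \cite{BCGGM,CMZ1}, the second is in
\cite[Section~4]{CMZ1}, and the third is \cite[Proposition~8.3]{CMZ1}.

($P1$) Near a multi-scale differential with $r$ nonempty levels, the divisors $D_{\Ga}$
have one branch $\{t_k=0\}$ for each $k<r$.
Its graph is obtained by merging the levels $1,\ldots,k$ and the levels $k\!+\!1,\ldots,r$;
let $\ell_k$ be the corresponding number $\ell_{\Ga}$.
If $\om$ is a local generator of $\cO(-1)$, then
$\om/(t_1^{\ell_1}\cdots t_{k-1}^{\ell_{k-1}})$ extends over the $k$th level of the curve,
away from the nodes, and restricts there to the differential of that level.

($P2$) There is a reduced proper stack with generically finite maps onto $D_{\Ga}$
and onto $\wt\cH_{\Ga^{\bot}}\times\wt\cH_{\Ga^{\top}}$ which match a general element
of $D_{\Ga}$ with its two levels.
The degree of the second map divided by the degree of the first is $\mu_{\Ga}/\ell_{\Ga}$.

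($P3$) Let $T'$ be obtained from $T$ by dropping a condition, with $d(T')=d(T)+1$.
Write $\Ga'$ for a level graph $\Ga$ of $T$ viewed as a level graph of $T'$.
Then $\wt\cH_T$ is a divisor in $\wt\cH_{T'}$ of class
$$-\xi-\sum_{\Ga\in\A(T),\ d(\Ga'^{\top})=d(\Ga^{\top})}\De_{\Ga'}.$$

\subsection{Universal $\psi$-Classes and Proof of Theorem~\ref{rec_thm}}
\label{psi_subs}

The definition of the lines $\bL_I$ applies on the interior of $\wt\cH_T$
to any nonempty set $I$ of points of $T$.

\begin{lmm}
\label{psi_lmm}
The lines $\bL_I$ extend to a subbundle over $\wt\cH_T$. For every $I$,
\begin{equation}\label{psi_e}
\ti\psi_I=\xi+\sum_{\Ga\in\A(T),\ K_{\Ga}\cap I\neq\eset}\De_{\Ga}.
\end{equation}
Furthermore, for every $\Ga\in\A(T)$,
\begin{equation}\label{split_e}
\Blr{\De_{\Ga}\prod_I\ti\psi_I^{c_I},\wt\cH_T}
=\mu_{\Ga}\Blr{\prod_{I\cap K_{\Ga}\neq\eset}\!\!\ti\psi_{I\cap K_{\Ga}}^{c_I},\wt\cH_{\Ga^{\bot}}}
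\Blr{\prod_{I\cap K_{\Ga}=\eset}\!\!\ti\psi_I^{c_I},\wt\cH_{\Ga^{\top}}}.
\end{equation}
\end{lmm}

In the notation of ($P1$), if the point $i$ is on level $k$, then $\om_i$ is
$t_1^{\ell_1}\cdots t_{k-1}^{\ell_{k-1}}$ times a nowhere zero section.
If $k$ is the lowest level containing a point of~$I$, the section
$$t_1^{\ell_1}\cdots t_{k-1}^{\ell_{k-1}}\cdot\big(\om_i^{-1}\big)_{i\in I}$$
is thus holomorphic and nowhere zero. This gives the extension and \eqref{psi_e}.
At a general point of $D_{\Ga}$, the same section spans the line $\bL_{I\cap K_{\Ga}}$
of the lower level if $I\cap K_{\Ga}\neq\eset$, and the line $\bL_I$ of the upper level
otherwise.
The line $\cO(-1)$, inside the bundle of differentials with the prescribed poles,
is that of the upper level.
Two subbundles that agree on a dense open subset of a reduced stack are equal.
So these identifications hold on the whole stack in ($P2$), and \eqref{split_e} follows.

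The left-hand side of \eqref{compare_e} can be computed on any compactification of $\cH(a)$
over $\ov\cM_{g,N}$ to which $\bL_I$ extends as a subbundle.
This is because every such compactification maps birationally onto the closure of $\cH(a)$
in the projectivization of $\bigoplus_{i\in I}L_i^{\otimes a_i}$, and the integrand is
pulled back from there. If $I=\eset$, the Hodge bundle plays the same role.

We can now check \eqref{compare_e}. If $I=\eset$, both $\ti\psi_I$ and $\ti\psi$
are the Hodge class. Otherwise, recall from \cite[Subsection~2.1]{Z1} that the centers
of the blowups are indexed by the ways $\varrho$ of distributing the points between a torus
and rational tails, with a point of $I$ on every tail.
The dual $\bL$ of the line bundle defining $\ti\psi$ is identified, for each $i\in I$,
with $L_i$ twisted down by the exceptional divisors of those $\varrho$ that leave $i$ on the torus.
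Over $\cM_{1,N}$, these identifications are given by the differential, and so the image
of the resulting map $\bL\lra\bigoplus_{i\in I}L_i$ is $\bL_I$.
The exceptional divisors of incomparable indices are disjoint; see \cite[Subsection~3.1]{Z1}.
Those through a given point therefore form a chain.
A point $i\in I$ on a tail of the largest index of this chain is on a tail of
all smaller ones, and then the $i$th component of the map does not vanish.
Thus $\bL$ extends $\bL_I$ as a subbundle, which proves \eqref{compare_e}.

We turn to the first two recursions of Theorem~\ref{rec_thm}.
Let $a'$ be $a$ without the entry $j^*$ and let $f\!:\cC\lra\wt\cH(a')$ be the pull-back
of the universal curve $\ov\cM_{g,N}\lra\ov\cM_{g,N-\{j^*\}}$.
It is a compactification of $\cH(a)$.
Its sections $\Sigma_i$ are disjoint, $L_i=f^*L_i(-\Sigma_i)$, and $L_i$ is trivial on $\Sigma_i$.
Suppose $I\neq\eset$. For $i\in I$, let $Y_i\subset\cC$ be the pull-back of the zero divisor
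of the projection $\bL_I\lra L_i^{\otimes a_i}$ over $\wt\cH(a')$.
The divisors $Y_i$ have no common point, and the meromorphic map
$f^*\bL_I\lra L_i^{\otimes a_i}$ has divisor $Y_i-a_i\Sigma_i$.

Blow up the disjoint codimension-two substacks $Y_i\cap a_i\Sigma_i$ and let $\cE_i$
be the exceptional divisors. We suppress pull-backs to the blowup.
The Cartier divisors $R_i=a_i\Sigma_i-\cE_i$ and $Y_i-\cE_i$ are effective and disjoint.
The $i$th component of
$$f^*\bL_I\Big(-\sum_{i\in I}R_i\Big)\lra\bigoplus_{i\in I}L_i^{\otimes a_i}$$
has divisor $(Y_i-\cE_i)+\sum_{i'\neq i}R_{i'}$.
This map is therefore holomorphic and nowhere zero, and its $i$th component is
an isomorphism along $R_i$. It follows that $\bL_I$ extends over the blowup, with
$$\ti\psi_I=f^*\ti\psi_I+\sum_{i\in I}R_i,\qquad
\ti\psi_I\cdot R_i=a_i\psi_i\cdot R_i=0.$$
Hence $\ti\psi_I^{\ti c}=\ti\psi_I\cdot f^*\ti\psi_I^{\ti c-1}$ for $\ti c>0$,
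and the push-forward of this class to $\cC$ is
$$f^*\ti\psi_I^{\ti c}+f^*\ti\psi_I^{\ti c-1}\sum_{i\in I}a_i\Sigma_i.$$
The last expression is also valid if $I=\eset$, since $\xi$ is pulled back by $f$.
We multiply it by the classes $\psi_j^{c_j}=f^*\psi_j^{c_j}+f^*\psi_j^{c_j-1}\Sigma_j$,
$j\in J'$, omitting terms with negative exponents.
Pushing forward by $f$ gives the first recursion.
The second follows because $\psi_{j^*}$ vanishes on the sections and has degree $2g-3+n$
on the fibers.

For the last recursion, note that by \eqref{psi_e} the class $\ti\psi_I-\ti\psi_{I-\{i^*\}}$
is the sum of the divisors $\De_{\Ga}$ with $K_{\Ga}\cap I=\{i^*\}$.
The vertex of such a graph that carries $i^*$ has at least one pole, and its zeros are
the ordinary points $\{i^*\}\sqcup J_1$ for some $J_1\subset J$.
By \eqref{degree_e}, it has genus zero and exactly one pole.
Its moduli space of curves has dimension $|J_1|-1$, and so $\prod_{j\in J_1}\psi_j$
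vanishes on $D_{\Ga}$. This completes the proof of Theorem~\ref{rec_thm}.

\subsection{Outline of Proof of Theorem~\ref{main_thm}}
\label{outline_subs}

We first organize the intersection numbers of all types into an algebra.
Theorem~\ref{main_thm} and its corollaries are then deduced from
Proposition~\ref{oper_prp} and Lemmas~\ref{gauge_lmm} and~\ref{vertex_lmm},
whose proofs occupy Section~\ref{pf_sec}.

From now on, some of the points of a type may be labeled by distinct positive integers.
The levels of a level graph inherit these labels, and half-edges are unlabeled.
Let $\fA$ be the space of $\Q$-valued functions on isomorphism classes of types,
with the product
$$(F*F')(T)=\sum_{\Ga}\mu_{\Ga}\,F(\Ga^{\bot})\,F'(\Ga^{\top}).$$
The sum is over all two-level graphs of $T$, including those with an empty level.
A three-level graph is the same as a two-level graph together with a two-level graph
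of its upper level, or of its lower level.
These correspondences respect isomorphisms and the conditions on the levels.
So the product is associative, and an $r$-fold product is a sum over $r$-level graphs
with coefficients~$\mu_{\Ga}$.
The unit $\one$ is the indicator function of the empty type.
By induction on $\chi$, every $F$ with $F(\eset)=1$ is invertible.

We identify elements of $\fA$ with the operators of left multiplication by them,
and allow functions with values in Laurent polynomials.
By \eqref{add_e}, the substitution
$$F\longmapsto F(z),\qquad F(z)(T)=z^{-d(T)}F(T),$$
respects products.
Let $E_i$ be the operator that multiplies $F(T)$ by $1$ if $T$ has the label~$i$
and by $0$ otherwise. It is a derivation, because a label lies on exactly one level.

If $T$ is nonempty, let $\eta$ be the universal $\psi$-class of the set of all points of $T$.
By \eqref{psi_e},
\begin{equation}\label{eta_e}
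\eta=\xi+\sum_{\Ga\in\A(T)}\De_{\Ga}.
\end{equation}
We define $U,V,Q_i\in\fA$ on the types with $d=d(T)>0$ by
$$U(T)=\blr{\eta^{d-1},\wt\cH_T},\qquad V(T)=-\blr{\xi^{d-1},\wt\cH_T},\qquad
Q_i(T)=\blr{\ti\psi_{\{i\}}^{d-1},\wt\cH_T},$$
with $Q_i(T)=0$ if $T$ does not have the label $i$.
On the types with $d=0$, all three functions vanish, except that $U(\eset)=V(\eset)=1$.
Factoring $\eta^{d-1}-\xi^{d-1}$ and $\ti\psi_{\{i\}}^{d-1}-\xi^{d-1}$ and applying
\eqref{psi_e} and \eqref{split_e}, we find that
$U*V=\one$ and $E_iV+Q_i*V=0$. Equivalently,
\begin{equation}\label{UV_e}
V=U^{-1},\qquad Q_i=V*E_iU.
\end{equation}
Choose any constants $\epsilon_i\in\Q$ and define the operators
\begin{equation}\label{A_e}
\partial_i=E_i-\epsilon_i,\qquad A_i(z)=V(z)\,\partial_i\,U(z)=\partial_i+Q_i(z).
\end{equation}

Let $N$ be a set of $n\ge0$ labels and let $\Phi$ be a polynomial in variables $x_I$, $I\subset N$.
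Define $[\Phi]_N\in\fA$ by integrating $\Phi$, with $x_I=\ti\psi_I$, over $\wt\cH_T$
if $T$ is nonempty and has all labels of $N$, and by zero otherwise.
For an ordering $\si$ of $N$, let $\Phi_{\si}$ be the result of setting $x_I=z_{\si[I]}$.

\begin{prp}
\label{oper_prp}
With the conventions of Theorem~\ref{main_thm}, there is an equality of operators
\begin{equation}\label{oper_e}
[\Phi]_N=-\Res_z\sum_{\si}\frac{\Phi_{\si}}{\prod_{k=1}^n(z_{\si(k)}-z_{\si(k-1)})}\,
A_{\si(n)}(z_{\si(n)})\cdots A_{\si(1)}(z_{\si(1)})\,V(z_0).
\end{equation}
\end{prp}

Let $\fP\subset\fA$ consist of the functions $F$ such that $(-1)^{\nu(T)}F(T)$
does not depend on the conditions of~$T$.
By \eqref{add_e}, it is a subalgebra closed under inverses. It is preserved by each~$E_i$.
Let $\wh U$ be the unique element of $\fP$ that agrees with $U$ on the types without
conditions, and put
$$\wh V=\wh U^{-1}\in\fP,\qquad \wh Q_i=\wh V*E_i\wh U\in\fP,\qquad C=\wh V*U.$$

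\begin{lmm}
\label{gauge_lmm}
If $d(T)>0$, then $C(T)=0$. Thus, $C(z)=C$.
\end{lmm}

For nonzero integers $\ka_0,\ldots,\ka_r$, let
\begin{equation}\label{theta_e}
\vt(\ka_0;\ka_1,\ldots,\ka_r)=\frac1{\ka_0^2}\Res_y\bigg\{e_{\ka_0}(y)
\prod_{j=1}^r\int_{y-\ka_0/2}^{y+\ka_0/2}s^{\ka_j-1}ds\bigg\}.
\end{equation}
Put $\cS(t)=\sinh(t/2)/(t/2)$ and $u=\ka_0/(t\cS(t))$.
The substitution $y=\frac{\ka_0}2\coth\frac t2$ gives
$$y\pm\frac{\ka_0}2=ue^{\pm t/2},\qquad
e_{\ka_0}(y)=u^{\ka_0}e^{\ka_0t\cS'(t)/\cS(t)},\qquad dy=-\frac{u^2}{\ka_0}\,dt,$$
and the $j$th integral becomes $u^{\ka_j}t\cS(\ka_jt)$.
Therefore, $\vt$ vanishes unless $\ka_0+\ldots+\ka_r=2g-1+r$ for an integer $g\ge0$,
in which case
\begin{equation}\label{theta_e2}
\vt(\ka_0;\ka_1,\ldots,\ka_r)=\ka_0^{2g-2+r}\,[t^{2g}]\,
e^{\ka_0t\cS'(t)/\cS(t)}\,\frac{\prod_{j=1}^r\cS(\ka_jt)}{\cS(t)^{2g+1+r}}.
\end{equation}
In particular, $\vt(\ka;-\ka)=1/\ka$.

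\begin{lmm}
\label{vertex_lmm}
(1) The number $\wh Q_i(T)$ vanishes unless $T$ has one vertex and has the label $i$.
In that case, $\wh Q_i(T)=(-1)^{\nu(T)}\vt\big(a_i;(a_j)_{j\neq i}\big)$.\\
(2) If $T$ has no poles, $\wh V(T)$ vanishes unless every vertex has exactly one point.
In that case, $\wh V(T)=\prod_v\big(\!-\!b_{g_v}/(2g_v-1)\big)$.
\end{lmm}

We now deduce Theorem~\ref{main_thm}.
Let $T_0$ be the one-vertex type given by $a$ and $\fR$, with its points labeled by~$N$.
Take $\epsilon_i=0$ for its zeros and $\epsilon_i=1$ for its poles. Put
$$\wh A_i(z)=\wh V(z)\,\partial_i\,\wh U(z)=\partial_i+\wh Q_i(z),\qquad
F_{\si}=\wh A_{\si(n)}(z_{\si(n)})\cdots\wh A_{\si(1)}(z_{\si(1)})\,\wh V(z_0)\one.$$
By Lemma~\ref{gauge_lmm}, $A_i(z)=C^{-1}\wh A_i(z)C$ and $V(z)=C^{-1}*\wh V(z)$.
The product of operators in \eqref{oper_e} thus sends $\one$ to $C^{-1}*F_{\si}$.
If $i$ is a zero of $T_0$, every function in the image of $\wh A_i$ vanishes on the types
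without the label $i$, and the operators $\wh A_j$ preserve this property.
Since a nonempty lower level of a two-level graph of $T_0$ contains a zero of $T_0$,
it follows that $(C^{-1}*F_{\si})(T_0)=F_{\si}(T_0)$.
By Proposition~\ref{oper_prp}, it remains to show that
\begin{equation}\label{FW_e}
F_{\si}(T_0)=W_{\si}.
\end{equation}

The left-hand side of \eqref{FW_e} is a sum over the level graphs $\Ga$ of $T_0$
with levels $0,1,\ldots,n$, with coefficients $\mu_{\Ga}$.
Level $0$ contributes the value of $\wh V(z_0)$.
By Lemma~\ref{vertex_lmm}(1), in a nonzero term one of the following holds for each
$k\ge1$ and $i=\si(k)$:\\
${}\quad$ (i) level $k$ is a single vertex carrying $i$ and contributes the value of $\wh Q_i(z_i)$;\\
${}\quad$ (ii) level $k$ is empty, $i$ is a zero lying above it, and the contribution is $1$;\\
${}\quad$ (iii) level $k$ is empty, $i$ is a pole lying below it, and the contribution is $-1$.\\
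In particular, level $0$ has no poles. By Lemma~\ref{vertex_lmm}(2), its vertices have one point each.

In cases (ii) and (iii), we move $i$ onto a new genus-zero vertex on level $k$
and join this vertex to the former position of $i$ by an edge of weight $|a_i|$.
The new level has $\chi=\nu=0$. The values of $\chi$ and $\nu$ on the other levels
and the group $\Aut\Ga$ do not change.
Since $|a_i|\vt(a_i;-a_i)$ is the sign of $a_i$, the new edge and vertex give the correct
contribution if the vertex is evaluated by the formula of Lemma~\ref{vertex_lmm}(1).

We obtain a sum over connected graphs with positive edge weights which have one vertex
on each level $k\ge1$, with the single leg $\si(k)$, and any number of univalent
vertices with odd edge weights on level~$0$.
Every such graph with nonzero factors $\vt$ arises exactly once.
Indeed, \eqref{theta_e2} assigns a genus to each vertex, and the total genus is then $g$.
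Since the graph is connected and $\chi(T_0)>0$, every unstable vertex has one leg and
one edge and is attached to a stable vertex. Contracting these edges reverses the construction.

Write $\int_i$ for the integral from $y_i-h_i/2$ to $y_i+h_i/2$.
Let $G$ be the connected simple graph on $N$ recording which vertices are adjacent.
Suppose the vertex $i=\si(k)$ has half-edges of weights $\ka_1,\ldots,\ka_r$,
of which $r_0$ lead to level~$0$.
Its level has $\nu=m_k-m_{k-1}-r_0$, with $m_k$ as in \eqref{W_e}.
Rescaling $y$ and $s$ in \eqref{theta_e} by $z_i$, we write its contribution as
$$(-z_i)^{-\nu}z_i^{-\chi}\,\vt(a_i;\ka_1,\ldots,\ka_r)
=(-z_i)^{m_{k-1}-m_k+r_0}\,\frac{z_i}{a_i^2}\,
\Res_{y_i}\bigg\{e^{z_i\int_i\log s\,ds}\prod_{j=1}^r\int_is^{\ka_j-1}ds\bigg\}.$$
A genus-$p$ vertex of level $0$ attached to $i$, together with its edge, thus multiplies
the integrand~by
$$(2p-1)\cdot\frac{-b_p}{2p-1}\,z_0^{-2p}\cdot(-z_i)\int_is^{-2p}ds
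=z_i\int_i\frac{b_p\,ds}{(z_0s)^{2p}}.$$
The automorphisms permute such vertices of equal genus and parallel edges of equal weight.
So the sum over level $0$ exponentiates and produces the factors $w_i$.
An edge from $i$ down to~$j$, summed over its weight, contributes
$$\sum_{\ka\ge1}\ka\int_is^{\ka-1}ds\int_jt^{-\ka-1}dt
=\int_i\int_j\frac{dt\,ds}{(t-s)^2}
=\log\frac{(y_i-y_j)^2-(h_i-h_j)^2/4}{(y_i-y_j)^2-(h_i+h_j)^2/4}=\log(1+q_{ij}),$$
expanded in powers of $y_j^{-1}$.
The nonempty collections of edges between $i$ and $j$ therefore contribute $q_{ij}$.
This establishes \eqref{FW_e} and Theorem~\ref{main_thm}.

For Corollary~\ref{g1_crl}, we evaluate the same graph sum directly.
A vertex without upward edges has no poles and so has positive genus.
Since $g=1$, there is only one such vertex, the graph is a tree, and every other vertex
has genus zero and one upward edge.
Going down from the top, the equality in \eqref{degree_e} forces all edge weights to be~$1$.
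The genus-one vertex is either $\si(1)$ or a vertex of level $0$ attached to $\si(1)$.
By \eqref{theta_e2}, $\vt(1;-1,1,\ldots,1)=1$ and $\vt(1;1,\ldots,1)=-1/24$.
Each downward edge at a vertex $i\in N$ contributes $z_i^{-1}$.
Summing over the upper neighbors of $\si(2),\ldots,\si(n)$, we obtain
$$W_{\si}=\frac1{24}\big(z_{\si(1)}^{-2}-z_0^{-2}\big)
\prod_{k=1}^{n-1}\big(z_{\si(1)}^{-1}+\ldots+z_{\si(k)}^{-1}\big),$$
which gives the corollary.

For Corollary~\ref{top_crl}, the first recursion of Theorem~\ref{rec_thm} reduces
the claim to the case $I=N$, since $\sum_{i\in I}a_i=2g-2+|I|$.
The number in question is then
$$U(T_0)=\wh U(T_0)=\Big(\wh V*\Big(\prod_{i\in N}E_i\Big)\wh U\Big)(T_0)
=\Big(\Big(\prod_{i\in N}\wh A_i(1)\Big)\one\Big)(T_0).$$
The middle equality holds because a nonempty lower level contains a label.
The above graph sum, with the increasing ordering, $z_i=1$, and an empty level $0$,
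turns the last expression into
$$-\Res_y\bigg\{\prod_{i\in N}\frac{e_{a_i}(y_i)}{a_i^2}\sum_G\prod_{\{i,j\}\in G}q_{ij}\bigg\},
\qquad h_i=a_i.$$
By Cauchy's determinant formula,
$$\prod_{i<j}(1+q_{ij})=\det\bigg(\frac{a_i}{y_i-y_j+(a_i+a_j)/2}\bigg)$$
for every subset of $N$ taken as the index set.
We group the terms on the left by the components of a graph and those on the right
by the cycles of a permutation.
By induction on $n$, the sum over the connected graphs equals the sum of the terms of
the determinant with a single cycle. These have sign $(-1)^{n-1}$, and the corollary follows.

\section{Proofs of the Structural Statements}
\label{pf_sec}

\subsection{Proof of Lemma~\ref{gauge_lmm}}
\label{gauge_subs}

If $T$ has no conditions, neither does the upper level of any two-level graph of $T$. Hence
\begin{equation}\label{Cfree_e}
C(T)=(\wh V*\wh U)(T)=\one(T)\qquad\hbox{if}\quad\fR=\eset.
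\end{equation}
We reduce the general case to this one by dropping one condition at a time.

For $F\in\fA$, put $F^{\circ}(T)=(-1)^{\nu(T)}F(T)$. By \eqref{add_e}, this operation
respects products.
Let $\be$ be a condition of $T$, let $T'$ be the type without it, and define $\Ga'$ as in ($P3$).
The closed components of $\Ga'_{\le k}$ are the closed components of $\Ga_{\le k}$
that do not contain~$\be$.
Each level of $\Ga'$ is thus obtained from the same level of $\Ga$ by dropping at most
one condition. By \eqref{add_e},
\begin{equation}\label{drop_e}
\big(d(\Ga'^{\top})-d(\Ga^{\top})\big)+\big(d(\Ga'^{\bot})-d(\Ga^{\bot})\big)
=d(T')-d(T)\in\{0,1\},
\end{equation}
and both summands are nonnegative.
Let $\B$ be the set of two-level graphs of $T$, with the lower level possibly empty, such that
$$d(\Ga^{\top})=0\qquad\hbox{and}\qquad d(\Ga'^{\top})=1.$$
For $\Ga\in\B$, let $n_{\Ga}=(-1)^{\nu(\Ga^{\top})}\blr{1,\wt\cH_{\Ga'^{\top}}}$.
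This number depends only on the upper level and the part of $\be$ lying on it. We claim that
\begin{equation}\label{Urec_e}
U^{\circ}(T)=U^{\circ}(T')+\sum_{\Ga\in\B}\mu_{\Ga}\,n_{\Ga}\,U^{\circ}(\Ga^{\bot}).
\end{equation}

If $d(T')=d(T)$, the two spaces and the two signs are the same, and $\B=\eset$
by \eqref{drop_e}.
If $d(T')=1$ and $d(T)=0$, the left-hand side of \eqref{Urec_e} is zero.
On the right-hand side, the graph with empty lower level cancels $U^{\circ}(T')$,
and all other terms vanish because $d(\Ga^{\bot})=0$.

Suppose $d(T')=d(T)+1\ge2$. By ($P3$) and \eqref{eta_e}, the class of $\wt\cH_T$
in $\wt\cH_{T'}$ is
$$-\eta+\sum_{\Ga\in\A(T),\ d(\Ga'^{\top})=d(\Ga^{\top})+1}\De_{\Ga'}.$$
We multiply this class by $\eta^{d(T)-1}$ and apply \eqref{split_e}.
All factors of $\eta$ go to the lower level.
A graph therefore contributes only if $\wt\cH_{\Ga'^{\top}}$ has dimension zero,
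that is, if $\Ga\in\B$.
For such a graph, $\wt\cH_{\Ga'^{\bot}}=\wt\cH_{\Ga^{\bot}}$ by \eqref{drop_e}. Thus,
$$U(T)=-U(T')+\sum_{\Ga\in\B}\mu_{\Ga}\blr{1,\wt\cH_{\Ga'^{\top}}}\,U(\Ga^{\bot}).$$
Multiplying by $(-1)^{\nu(T)}$ gives \eqref{Urec_e}.

Now consider
$$C^{\circ}(T)=\sum_{\Lambda}\mu_{\Lambda}\,\wh V^{\circ}(\Lambda^{\bot})\,U^{\circ}(\Lambda^{\top}),$$
where $\Lambda$ runs over the two-level graphs of $T$.
Whenever $\be$ meets the upper level, we apply \eqref{Urec_e} to $\Lambda^{\top}$
and the part of $\be$ lying on it. Otherwise, $\Lambda^{\top}=\Lambda'^{\top}$.
Since $\wh V^{\circ}$ does not depend on the conditions, the terms with
$U^{\circ}(\Lambda'^{\top})$ add up to $C^{\circ}(T')$.
The remaining terms form a sum over three-level graphs.
Summing over their two lower levels first, we obtain
\begin{equation}\label{Crec_e}
C^{\circ}(T)=C^{\circ}(T')+\sum_{\Ga\in\B}\mu_{\Ga}\,n_{\Ga}\,C^{\circ}(\Ga^{\bot}).
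\end{equation}
Suppose $d(T)>0$. Then $d(T')>0$, and $T'$ has the same $\chi$ and fewer conditions.
For each $\Ga\in\B$, we have $d(\Ga^{\bot})=d(T)>0$ and $\chi(\Ga^{\bot})<\chi(T)$.
So $C(T)=0$ by \eqref{Cfree_e}, \eqref{Crec_e}, and lexicographic induction
on $(\chi(T),|\fR|)$. The last claim of the lemma now follows from \eqref{dpos_e}.

\subsection{Proof of Lemma~\ref{vertex_lmm}}
\label{vertex_subs}

We begin with the results on the twisted double ramification cycle
$\mathrm{DR}_g(a)$ that are needed.
Let $\ov\cH(a)$ be the closure of $\cH(a)$ in $\ov\cM_{g,N}$ and $\chi=2g-2+n$.
By \eqref{theta_e2}, the case $k=1$ of \cite[Theorem~1.1]{CSS} states that
\begin{equation}\label{CSS_e}
\blr{(a_i\psi_i)^{\chi-1},\mathrm{DR}_g(a)}=\vt\big(a_i;(a_j)_{j\neq i}\big).
\end{equation}
If $a$ has no poles, then by \cite[Subsection~1.2]{CSS}
\begin{equation}\label{holo_e}
\blr{\psi_i^{\chi-1},\mathrm{DR}_g(a)}=-a_i\blr{\psi_i^{\chi},\ov\cH(a)}.
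\end{equation}
If $a$ has a pole, then by the formula conjectured in \cite{FP} and proved
in \cite{HS,BHPSS}
\begin{equation}\label{star_e}
\mathrm{DR}_g(a)=\sum_{\Ga}\mu_{\Ga}\,\zeta_{\Ga*}\Big[\prod_v\ov\cH(a_v)\Big].
\end{equation}
This sum is over the two-level graphs with exactly one lower vertex and no poles
on the possibly empty upper level.
The tuple $a_v$ consists of the weights at $v$, no residue conditions are imposed,
and $\zeta_{\Ga}$ is the gluing map; see also \cite[Subsection~2.2]{CSS}.

Since $\wh Q_i\in\fP$, it suffices to prove (1) for a type $T$ without conditions.
Applying $E_i$ to $U=\wh U*C$ and using \eqref{UV_e}, we obtain
$C*Q_i=\wh Q_i*C+E_iC$. By \eqref{Cfree_e}, evaluating at $T$ gives
\begin{equation}\label{Qhat_e}
\wh Q_i(T)=Q_i(T)+\sum_{\Ga\in\A(T)}\mu_{\Ga}\,C(\Ga^{\bot})\,Q_i(\Ga^{\top}).
\end{equation}
The function $Q_i$ vanishes on types with several vertices and no conditions.
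Indeed, $\psi_i$ is then pulled back from the space $\ov\cH(a_v)$ of one vertex,
which has smaller dimension.
In a nonzero term of the sum, $\Ga^{\top}$ is thus a single vertex carrying $i$,
and so $\Ga^{\bot}$ has at most one condition.
By Lemma~\ref{gauge_lmm}, $d(\Ga^{\bot})=0$.
This forces $\chi(\Ga^{\bot})=1$ and $\nu(\Ga^{\bot})=-1$,
so $\Ga^{\bot}$ has one condition and no closed component.
We conclude that the upper vertex has no poles and is joined by one edge to
a three-pointed sphere carrying a zero and a pole of $T$. Call such graphs {\it special}.

They occur only if $T$ has one vertex, which proves the vanishing in (1).
The lower level of a special graph has $U=0$.
Without its condition it has $U=1$ and $\nu=0$, so $\wh U(\Ga^{\bot})=-1$.
Since $\chi(\Ga^{\bot})=1$, it follows that $C(\Ga^{\bot})=U(\Ga^{\bot})-\wh U(\Ga^{\bot})=1$.

Let $T$ have one vertex. If it has no poles, there are no special graphs and $\nu(T)=1$.
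The claim then follows from \eqref{Qhat_e}, \eqref{holo_e}, and \eqref{CSS_e}.
If it has a pole, then $\nu(T)=0$, and we integrate $(a_i\psi_i)^{\chi-1}$ over \eqref{star_e}.
A graph contributes only if all vertices other than the one carrying $i$ have
zero-dimensional spaces $\ov\cH(a_v)$.
An upper vertex never does, and the lower vertex does only if it is a three-pointed sphere.
This leaves the graph without edges and the special graphs.
Their contributions add up to the right-hand side of \eqref{Qhat_e}.
Along with \eqref{CSS_e}, this proves~(1).

For (2), let $X$ denote the claimed value of $\wh V$ on the types without poles.
The upper level of a two-level graph of such a type again has no poles.
The function $\wh V$ does not depend on the labels and satisfies
$E_i\wh V+\wh Q_i*\wh V=0$.
Given a nonempty type $T$ without poles, label one of its points by~$i$ and let $v$
be the vertex of this point. By induction on $\chi(T)$, it is enough to show that
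\begin{equation}\label{X_e}
X(T)+(\wh Q_i*X)(T)=0.
\end{equation}
By (1), the vertices other than $v$ stay on the upper level of every contributing graph
and give a common factor of both terms. We can thus assume that $v$ is the only vertex.

A contributing graph has one lower vertex, which carries all points of $T$,
and $r_p\ge0$ univalent upper vertices of genus $p$ for each $p\ge1$.
It has $\nu(\Ga^{\bot})=1-\sum r_p$ and contributes
$$-\bigg(\prod_p\frac{b_p^{r_p}}{r_p!}\bigg)\,\vt\big(a_i;(a_j)_{j\neq i},\ldots\big),$$
where the dots stand for $r_p$ copies of $1-2p$ for each $p$.
The only nonzero term of this form that does not come from a stable graph is
$-b_p\vt(a_i;-a_i)$, which occurs if $i$ is the only point and $a_i=2p-1$.
It equals $X(T)$. The left-hand side of \eqref{X_e} is therefore the sum over all tuples $(r_p)$:
$$-\frac1{a_i^2}\Res_y\bigg\{\exp\bigg(\int_{y-a_i/2}^{y+a_i/2}\!\varphi(s)ds\bigg)
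\prod_{j\neq i}\int_{y-a_i/2}^{y+a_i/2}\!s^{a_j-1}ds\bigg\},
\qquad\varphi(s)=\log s+\sum_{p\ge1}\frac{b_p}{s^{2p}}.$$
The series $\varphi$ is the Stirling expansion of the logarithmic derivative of
the gamma function at $s+\frac12$, and so
$\int_{y-1/2}^{y+1/2}\varphi(s)ds=\log y$.
Since $a_i$ is a positive integer, the exponential is a product of $a_i$ linear functions of $y$.
The remaining factors are polynomials as well, because $a_j>0$.
The residue is thus zero, as required.

\subsection{Proof of Proposition~\ref{oper_prp}}
\label{oper_subs}

Denote the right-hand side of \eqref{oper_e} by $P_N(\Phi)$.
The residue is taken after applying the operator to a function and evaluating at a type,
so only finitely many terms are involved.

We first treat $\Phi=x_{\eset}^c$, by induction on $n$.
If $N=\eset$, the claim $[\Phi]_{\eset}=-\Res_{z_0}z_0^cV(z_0)$ is the definition of~$V$.
Otherwise, let $s$ be the largest element of $N$, so that $|z_s|$ is the smallest modulus.
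Since $Q_s(z)$ involves only negative powers of $z$,
\begin{equation}\label{res_e}
\Res_{z_s}\frac{A_s(z_s)}{z_j-z_s}=A_s(z_j)-\partial_s\qquad\forall\,j<s.
\end{equation}
Fix an ordering of $N-\{s\}$, preceded by $0$, and consider all ways of inserting $s$ after $0$.
Inserting it between consecutive entries $i$ and $j$ multiplies the scalar factor
in \eqref{oper_e} by
$$\frac{z_j-z_i}{(z_j-z_s)(z_s-z_i)}=\frac1{z_j-z_s}-\frac1{z_i-z_s}.$$
By \eqref{res_e}, the residue in $z_s$ places the operator $A_s(z_j)-A_s(z_i)$ at this position.
Inserting $s$ after the last entry $j$ similarly places $\partial_s-A_s(z_j)$ on the far left.
By \eqref{A_e},
$$A_s(z)A_j(z)=A_j(z)A_s(z)\qquad\hbox{and}\qquad A_s(z)V(z)=V(z)\partial_s.$$
The two terms containing $A_s(z_j)$ thus cancel for each $j\neq0$, and we are left with
$$P_N(\Phi)=\partial_s\,P_{N-\{s\}}(\Phi)-P_{N-\{s\}}(\Phi)\,\partial_s.$$
Since $E_s$ is a derivation, the inductive assumption identifies this operator with
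multiplication by $E_s[\Phi]_{N-\{s\}}=[\Phi]_N$.

We handle the general case by induction on the degree of $\Phi$, for all $N$ at once.
Define linear forms $\delta_K$, indexed by the nonempty subsets $K\subset N$, by
\begin{equation}\label{delta_e}
x_I=x_{\eset}+\sum_{K\cap I\neq\eset}\delta_K\qquad\forall\,I\subset N.
\end{equation}
This system is equivalent to the triangular system
$x_N-x_{N-K}=\sum_{\eset\neq K'\subset K}\delta_{K'}$ and so has a unique solution.
The forms $x_{\eset}$ and $\delta_K$ generate the polynomial ring.
It thus remains to consider
$$\Phi=\delta_K\prod_Ix_I^{c_I}.\qquad\hbox{Put}\quad
\Phi^{\bot}=\prod_{I\cap K\neq\eset}x_{I\cap K}^{c_I},\quad
\Phi^{\top}=\prod_{I\cap K=\eset}x_I^{c_I}.$$

By \eqref{psi_e} and the uniqueness in \eqref{delta_e}, the substitution $x_I=\ti\psi_I$
takes $\delta_K$ to the sum of the divisors $\De_{\Ga}$ with $K_{\Ga}\cap N=K$.
By \eqref{split_e},
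\begin{equation}\label{fact_e1}
[\Phi]_N=[\Phi^{\bot}]_K*[\Phi^{\top}]_{N-K}.
\end{equation}
The same uniqueness shows that
$$(\delta_K)_{\si}=\begin{cases}
z_{\si(k)}-z_{\si(k-1)},&\hbox{if}~K=\{\si(k),\ldots,\si(n)\}~\hbox{for some}~k;\\
0,&\hbox{otherwise}.
\end{cases}$$
So only the orderings that list $N-K$ before $K$ contribute to $P_N(\Phi)$,
and $\delta_K$ cancels the one denominator that links the two groups of variables.
It follows that $P_N(\Phi)=P'\,P_{N-K}(\Phi^{\top})$, where
$$P'=\Res_{(z_i)_{i\in K}}\sum_{\tau}
\frac{\Phi^{\bot}_{\tau}}{\prod_{k=2}^{|K|}(z_{\tau(k)}-z_{\tau(k-1)})}\,
A_{\tau(|K|)}(z_{\tau(|K|)})\cdots A_{\tau(1)}(z_{\tau(1)})$$
and $\tau$ runs over the orderings of $K$.
The monomial $\Phi^{\bot}$ does not involve $x_{\eset}$.
Since $V(z_0)-\one$ involves only negative powers of $z_0$, and $|z_0|$ is the largest modulus,
$$-\Res_{z_0}\frac{V(z_0)}{z_{\tau(1)}-z_0}=\one.$$
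Hence $P'=P_K(\Phi^{\bot})$ and
\begin{equation}\label{fact_e2}
P_N(\Phi)=P_K(\Phi^{\bot})\,P_{N-K}(\Phi^{\top}).
\end{equation}
Both $\Phi^{\bot}$ and $\Phi^{\top}$ have smaller degree than $\Phi$.
Comparing \eqref{fact_e1} with \eqref{fact_e2} completes the induction.

\end{document}
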